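\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\mm}{\mathfrak{m}}

\title{Waring-like decompositions of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N07, 14N05, 14C20}
\keywords{Waring problems, canonical forms, joins, identifiability}

\begin{document}

\begin{abstract}
We study expressions of a form of degree $d$ as a sum of monomials evaluated at linear forms, where every summand may have its own monomial. We show that, for $d\ge5$, counting constants gives the dimension of the set of such sums in all but finitely many cases. In large degree and at least five variables, we show that the general sum has only one decomposition whenever there are fewer constants than coefficients.
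\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a form of degree $d$ in $R=\C[x_0,\dots,x_n]=\oplus_{i\ge0}R_i$, where $n\ge1$. A Waring decomposition writes $f$ as a sum of powers of linear forms. Catalisano, Chiantini, Geramita and Oneto \cite{CCGO} replaced the power by a fixed monomial $M=Z_1^{d_1}\cdots Z_r^{d_r}$, with all $d_i>0$, evaluated at linear forms. We call $r$ the \emph{size} of $M$. Here we allow the monomial to change freely from one summand to the next.

\begin{defn}
$i)$ A \emph{shape} of degree $d$ is a list $\MM=(M_1,\dots,M_s)$ of monomials of degree $d$, of sizes $r_1,\dots,r_s$. Its \emph{number of constants} is $\ell(\MM)=\sum_a(r_an+1)$.

$ii)$ An \emph{$\MM$-decomposition} of $f$ is an expression
$$f=F_1+\dots+F_s,\qquad F_a=M_a(L_{1,a},\dots,L_{r_a,a}),\quad L_{i,a}\in R_1 .$$
Two decompositions are identified if they have the same summands up to order.
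\end{defn}

We ask when a general form has an $\MM$-decomposition, and when a general $\MM$-decomposition is unique.

\begin{rem}
$i)$ For sums of powers the first question was answered by Alexander and Hirschowitz \cite{AH95}. There are exceptions to the count of constants in degrees $2,3,4$, and none in degree $d\ge5$. Uniqueness below the generic rank was settled in \cite{COV}.

$ii)$ For shapes $(M,\dots,M)$, the paper \cite{CCGO} treats binary forms and small $s$. The monomial $Z_1^{d-1}Z_2$ is treated in \cite{AV}, and $Z_1\cdots Z_d$ is treated in \cite{Abo} and \cite{TV} when $n\le3$ or $d=3$. A conjecture for all $M$ is stated in \cite{TV}. Blomenhofer and Casarotti \cite{BC} obtain the expected dimension outside an interval of about $2(rn+1)$ values of $s$ around the expected generic rank. Uniqueness results for $Z_1\cdots Z_d$ are in \cite{TV2} and \cite{BC}.

$iii)$ Expressions with summands of different kinds belong to the classical theory of canonical forms (see \cite{Rez}). The closest results we know concern mixtures of the two monomials $Z_1^d$ and $Z_1^{d-1}Z_2$: see \cite{Bal} for dimensions and \cite{BB} for uniqueness. The asymptotic theorem of \cite{AH00} does not apply to arbitrary shapes. It requires $n$ to be fixed and the multiplicities to be bounded, whereas our sizes can be as large as $d$.
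\end{rem}

Both questions are geometric. Let $\X_M\subset\PP(R_d)$ be the \emph{Chow--Veronese variety} of the forms $L_1^{d_1}\cdots L_r^{d_r}$, which has dimension $rn$. The closure $J_\MM\subset R_d$ of the set of forms having an $\MM$-decomposition is the cone over the join of $\X_{M_1},\dots,\X_{M_s}$. Put
$$N_j=\binom{n+j}{n},\qquad c_j=N_j-N_{j-1}.$$
Then $\dim J_\MM\le\min\{\ell(\MM),N_d\}$. We call the pair $(n,\MM)$ \emph{defective} if this inequality is strict.

In Section 2 we describe the tangent spaces to $\X_M$ and some of their limits. Section 3 deals with ternary forms, and Section 4 with the passage from $n-1$ to $n$.

In Section 5 we prove that \emph{only finitely many pairs $(n,\MM)$ of degree $d\ge5$ are defective} (Theorem \ref{main}). In particular, there are none above some absolute degree, whatever the number of variables.

In Section 6 we prove that, above some absolute degree and for all $n\ge4$, \emph{the general element of $J_\MM$ has a unique $\MM$-decomposition whenever $\ell(\MM)<N_d$} (Theorem \ref{unique}).

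\section{Preliminaries}

For $F=L_1^{d_1}\cdots L_r^{d_r}$ with general $L_i$, put
$$\Phi_F=\langle F/L_1,\dots,F/L_r\rangle\subset R_{d-1},\qquad T_F=\Phi_F\cdot R_1\subset R_d .$$
Then $T_F$ is the tangent space to the cone over $\X_M$ \cite[Proposition 2.2]{CCGO}, and $\dim T_F=rn+1$. We call $T_F$ a \emph{block} of size $r$. Blocks are general unless we say otherwise. We recall Terracini's Lemma for joins \cite{Ad}.

\begin{lem}\label{terr}
For general $F_1,\dots,F_s$, the tangent space to $J_\MM$ at $\sum F_a$ is $\sum T_{F_a}$.
\end{lem}

Let $P_j$ be the space of polynomials of degree at most $j$ in $u_1,\dots,u_n$. We identify $R_d^*$ with $P_d$ by $\langle\phi,(x_0+p\cdot x)^d\rangle=\phi(p)$. The two monomial bases are dual up to nonzero factors. The group $GL(R_1)$ acts on $P_d$, and it contains the affine changes of the variables $u_i$.

A \emph{collection} $Y$ is a finite list of spaces of linear conditions on $P_d$, that is, of subspaces of $R_d$. Its \emph{length} $\ell(Y)$ is the sum of their dimensions. For $V\subset P_d$, let $V(-Y)$ be the subspace satisfying these conditions. We say that $Y$ is \emph{independent} on $V$ if $\dim V(-Y)=\dim V-\ell(Y)$, and that $Y$ \emph{kills} $V$ if $V(-Y)=0$. In either case $Y$ has \emph{maximal rank} on $V$. By Lemma \ref{terr}, a shape is not defective exactly when its blocks have maximal rank on $P_d$.

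By semicontinuity, to prove maximal rank we may replace blocks by their limits. We may also replace $V$ by a \emph{degeneration}, that is, a limit of its $GL(R_1)$-translates.

For a set $D$ of monomials let $V_D$ be its span. We call $D$ a \emph{staircase} if it is closed under taking divisors. By Borel's fixed point theorem, every $V$ degenerates to some $V_D$ with $D$ a staircase. On such a space the exponents $d_i$ play no role. (The underlying passage from products to power sums is familiar in complexity theory; see \cite{Ku}.)

\begin{lem}\label{stair}
$i)$ If $D\neq\emptyset$ is a staircase, a block of size $r$ imposes on $V_D$ as many conditions as
$$\phi(0)=0,\qquad \nabla\phi(q_1)=\dots=\nabla\phi(q_r)=0,$$
where the $q_i$ are general points.

$ii)$ A general $\Phi_F$ has maximal rank on any given subspace of $P_{d-1}$.

$iii)$ A block of size $r$ imposes at least $\min\{r,\dim V\}$ conditions on any given $V\subset P_d$. If $n=1$, it has maximal rank on $V$.
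\end{lem}

\begin{proof}
Put $x_0=1$ and $L_i=1+q_i\cdot x$. The dual of $V_D$ is the local algebra $\C[x_1,\dots,x_n]/(x^\alpha:u^\alpha\notin D)$, in which $F$ is a unit. So we may divide by $F$. This replaces $T_F$ by $\langle1,x_j/L_i\rangle$ and $\Phi_F$ by $\langle1/L_i\rangle$.

Up to nonzero factors depending only on $\alpha$, the coefficients of $x^\alpha$ in $x_j/L_i$ and in $1/L_i$ are $(\partial_ju^\alpha)(q_i)$ and $u^\alpha(q_i)$. This gives $i)$. Since general points have maximal rank, and $x_0\Phi_F\subset T_F$, it also gives $ii)$ and $iii)$ for staircases. The general case follows by degeneration.
\end{proof}

From now on $n\ge2$. A bar denotes the omission of $x_n$ or $u_n$, and $H=\{u_n=0\}$. Write $\phi=\sum u_n^j\phi_j$ with $\phi_j\in\bar P_{d-j}$. For $U\subset\bar R_{d-j}$, the space $x_n^jU$ imposes the conditions $U$ on $\phi_j$.

\begin{lem}\label{flat}
Let $0\le e\le r/2$. A block of size $r$ specializes to $T^0\oplus x_nT^1\oplus x_n^2T^2$, where
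$$T^0=\bar F\sum_i\frac{\bar R_1}{\bar L_i},\qquad
T^1=\bar F\Big(\sum_{i\le e}\frac{\bar R_1}{\bar L_i^2}+\sum_{i>e}\frac{\C}{\bar L_i}\Big),\qquad
T^2=\bar F\sum_{i\le e}\frac{\C}{\bar L_i^2}.$$
Here $\bar F$ is a product of powers of general $\bar L_1,\dots,\bar L_{r-e}\in\bar R_1$. In particular $T^0$ is a block of size $r-e$ in $\bar R_d$. If $e=0$, then $T^1=\Phi_{\bar F}$ and $T^2=0$.
\end{lem}

\begin{proof}
Take $L_i=\bar L_i$ for $i\le r-e$ and $L_{r-e+i}=\bar L_i+\tau x_n$ for $i\le e$. Then $T_F$ contains $x_nFR_1/(L_iL_{r-e+i})$. So its limit as $\tau\to0$ contains the stated space. That space has dimension
$$\big((r-e)(n-1)+1\big)+(en+r-2e)+e=rn+1.\qedhere$$
\end{proof}

We say that this limit has $e$ \emph{pairs}. Let $w(r)=2v+1$, where $v$ is least with $\binom{n-1+v}{v}\ge r$. Then $r$ general double points of $H$ are independent on $\bar P_{w(r)}$: multiply linear polynomials by squares of polynomials of degree $v$ separating the points. Note that $w(r)\le4\sqrt r$ if $n\ge3$, and $w(r)\le3$ if $r\le n$.

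\begin{lem}\label{punct}
Under $GL(\bar R_1)$, the spaces $T^0,T^1,T^2$ specialize simultaneously to the spans of monomial schemes at the origin of $H$, whose staircases $D^0,D^1,D^2$ have degree at most $w(r)$. If $e\le1$, then $D^0\supset D^1\supset D^2$.
\end{lem}

\begin{proof}
Take $\bar L_1=x_0=1$, and let $\mm$ be the maximal ideal of the origin. As in Lemma \ref{stair}, after division by $\bar F$ each $T^j$ consists of values and first derivatives at general points. So $T^j$ injects modulo $\mm^{w(r)+1}$.

Scaling the variables replaces $T^j$ by its space of lowest degree forms, which have degree at most $w(r)$. Now apply the fixed point theorem for a Borel subgroup preserving $\C x_0$. This preserves the bound on the degree. It also preserves the inclusions $x_0T^{j+1}\subset T^j$, which hold for $e\le1$.
\end{proof}

For $e\le1$, the set $D^0\cup u_nD^1\cup u_n^2D^2$ is thus a staircase, and the limit of the block is the span of a zero-dimensional scheme. We call this scheme $E_r$ if $e=0$, and $E'_r$ if $e=1$. We put $E_1'=E_1$. The lowest degree forms do not depend on the exponents, so neither do these schemes. The scheme $E_r$ contains a double point. In $E_r'$, the column of powers of $u_n$ is strictly higher than every other column in the $u_n$ direction.

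The first paragraph of the next proof is the argument of Nenashev \cite{Ne}, as generalized in \cite{BC}. The rest adapts it to mixtures.

\begin{lem}\label{mix}
Let $U_1,\dots,U_t$ be nonzero subspaces of $R_j$. Put $N=N_j$ and $\omega=\sum\dim U_i$, and assume $\omega^2\le N/8000$. Let $Y$ consist of any numbers of general translates of the $U_i$. If $|\ell(Y)-N|\ge12(N\omega)^{2/3}$, then $Y$ has maximal rank on $P_j$.
\end{lem}

\begin{proof}
Let $\dim U=v$, and put $a_i=\dim\big(U\cap\sum_{l\le i}g_lU\big)$ for general $g_l$. Suppose $a_i=a_{i+1}>0$. Replacing the $g_l$ one at a time shows that the intersection does not depend on them. Hence $\sum_{l\le i}g_lU$ contains all translates of this intersection, and so equals the irreducible module $R_j$. Therefore, if $q$ general translates of $U$ are dependent, then $q+v$ of them span $R_j$. It follows that
\begin{equation}\label{nen}
q\text{ translates are independent if }qv+v^2\le N,\text{ and span if }qv>N+v^2 .
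\end{equation}
If every translate of $U$ meets a space of dimension $v'$, then $v'+1$ translates of $U$ are dependent. So by \eqref{nen} and induction, general translates of any spaces of total dimension $v$ are independent when $v(v+1)\le N$.

Put $z=(N\omega)^{1/3}$ and $q=\lceil N/z\rceil$. Then $\omega\le z$, $z^2\le N/20$ and $q\omega\le2z^2$. We may assume $\ell(Y)\le2N$. Let $U_i$ occur $s_i$ times in $Y$. Let $U$ be the sum, over all $i$, of $s_i/q$ general translates of $U_i$, rounding up if $\ell(Y)<N$ and down otherwise. Their total dimension $v$ is at most $3z$, so the sum is direct. Since $|qv-\ell(Y)|\le2z^2$ and $v^2\le9z^2$, the lemma follows from \eqref{nen}.
\end{proof}

\section{The Ternary Case}

In this section $n=2$. We describe a staircase by its row lengths $\mu_0\ge\mu_1\ge\cdots$, where row $j$ consists of the monomials $u_1^iu_2^j$ with $i<\mu_j$.

\begin{lem}\label{poised}
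A block of size $r$ kills every staircase with at most $2r+1$ elements, at most $r+1$ rows and at most $r+1$ columns.
\end{lem}

\begin{proof}
We use Lemma \ref{stair}$\,i)$ and induction on $r$, starting from $r=0$. We may enlarge the staircase to have $2r+1$ elements. All its monomials have degree at most $r$, because $2(i+j)\le(i+1)(j+1)\le2r+1$ when $i,j\ge1$. The gradient conditions are $GL_2$-invariant. After passing to a Borel-fixed limit, we may therefore assume $r+1\ge\mu_0>\mu_1>\cdots$.

Take $q_r=(t,1)$. The conditions $u_1\partial_1$ and $u_2\partial_2$ at $q_r$ have values $t^i(i,j)$ on $u_1^iu_2^j$. Among the nonzero $2\times2$ minors of these two rows, exactly one has the highest degree in $t$. It is the one on the last monomials of rows $0$ and $1$. Removing these two monomials leaves a staircase with $2r-1$ elements and at most $r$ rows and columns. Laplace expansion completes the induction.
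\end{proof}

We use two standard operations (compare \cite{Du} and \cite{Dr}).

\emph{Cutting.} Suppose that a linear function of the exponents separates $D=D'\sqcup D''$, and that a block $T$ of length $|D'|$ kills $V_{D'}$. Then $V_D(-T)$ is a graph over $V_{D''}$, and it degenerates to $V_{D''}$ under the diagonal torus.

\emph{Sorting.} For any $D$, translate first $u_1$ and then $u_2$ to infinity. This degenerates $V_D$ to the staircase whose rows have the same cardinalities as those of $D$, in decreasing order.

\begin{prop}\label{ternary}
Let $k\le d$, and let $Y$ be a collection of blocks of length at most $m$. Then $Y$ has maximal rank on $P_k$ in each of the following cases:

$i)$ all blocks have size at least $4$;

$ii)$ $\ell(Y)<N_k+m$, and the blocks of size at least $4$ have total length at least $5(k+1)+m$.
\end{prop}

\begin{proof}
We impose the blocks in increasing order of size, starting from $\lambda=(k+1,k,\dots,1)$. We maintain the following property: $\lambda$ has $k+1$ rows, their lengths take every value from $1$ to $\lambda_0$, and the value $1$ occurs once.

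Let the next block have size $r$. Let $\mu$ consist of the first $2r+1$ monomials $1,u_1,u_2,u_1^2,\dots$, and let $h$ be its number of rows. Then $h-i\le\mu_i\le\mu_0-i$ for $i<h$. Moreover $\mu_0\le r+1$, and $\mu_0\le r$ if $r\ge4$.

Suppose $\lambda_0\ge\mu_0+2$. Since $\lambda_i\ge\lambda_0-i$, we have $2\le\lambda_i-\mu_i\le\lambda_h$ for $i<h$. By Lemma \ref{poised} we can cut out $\mu$ and sort, and the property is preserved. If all blocks are used in this way, then $Y$ is independent.

Otherwise we reach a block with $\lambda_0\le\mu_0+1$. If its size were at most $3$, at most $5(k+1)$ monomials would remain, which is impossible in case $ii)$. So $r\ge4$ and $\lambda_0\le r+1$.

Now list the remaining monomials row by row, starting with the shortest row. Cut this list into consecutive pieces whose cardinalities are the lengths of the remaining blocks; the last piece may be smaller. In each piece, every row but the first and last has at least two elements. So the piece belonging to a block of size $r'\ge r$ has at most $r'+1$ rows, each of length at most $r'+1$. By sorting and Lemma \ref{poised}, each block kills its piece. Successive cutting gives maximal rank.
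\end{proof}

\section{Inductive Results}

We first adapt the differential Horace method of \cite{AH95} and \cite{AH00}. Let $2\le k\le d$. Give each block of $Y$ one of four roles.

\begin{itemize}
\item A \emph{flat} block is specialized as in Lemma \ref{flat}, with $e=0$.
\item A \emph{paired} block is specialized in the same way, with some $e>0$.
\item A \emph{pointed} block is specialized to a general $GL(\bar R_1)$-translate of $E'_r$.
\item A \emph{free} block stays general. The free blocks form $Y_{\rm fr}$.
\end{itemize}

The \emph{trace} consists of the blocks $T^0$ of the flat and paired blocks, together with the support of each pointed block.

The \emph{residue} $W$ consists of the following conditions. A paired block imposes $T^1$ on $\phi_1$ and $T^2$ on $\phi_2$. A pointed block imposes its translate of $D^0$ on $\phi_1$ and, if $r\ge2$, its translate of $D^1$ on $\phi_2$.

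Finally, $\Phi$ consists of the conditions $\Phi_{\bar F}$ imposed on $\phi_1$ by the flat blocks, and $\rho=\ell(\Phi)$. If the trace has length $c_k$, then
\begin{equation}\label{count}
\ell(W\cup Y_{\rm fr})=\ell(Y)-c_k-\rho .
\end{equation}

\begin{prop}\label{horace}
Put $B=(u_nP_{k-1})(-W-Y_{\rm fr})$. Assume that the trace has length $c_k$, that its blocks are independent on $\bar P_k$, and that

{\rm(a)} $W\cup Y_{\rm fr}$ is independent on $u_nP_{k-1}$;

{\rm(b)} $Y_{\rm fr}$ kills $u_n^2P_{k-2}$.

Then $Y$ has maximal rank on $P_k$, and $B(-\Phi)$ is a limit of the spaces $P_k(-Y)$ with the free blocks kept fixed.
\end{prop}

\begin{proof}
The conditions of a pointed block have the form $\theta(\partial_n^j\phi)=0$ for $j<h_\theta$. Here $\theta$ runs through a basis of functionals at a point $p\in H$, adapted to the nested schemes $D^j$. Evaluation at $p$ has height $h\in\{2,3\}$, and every other $\theta$ has $h_\theta<h$. Translate this scheme by $\tau^{6/h}$ in the direction $u_n$.

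Let $\phi^\tau\in P_k[[\tau]]$ satisfy all the conditions. Then $\phi^\tau(p,u_n)$ is divisible by $(u_n-\tau^{6/h})^h$, so $\phi^\tau(p,0)=O(\tau^6)$. The trace kills $\bar P_k$, since its points are general. Hence $\phi^\tau|_H=O(\tau^6)$.

For each other $\theta$, write $\theta\phi^\tau=(u_n-\tau^{6/h})^{h_\theta}\chi^\tau(u_n)$. Since $h_\theta<h$, we get $\chi^0(0)=0$. So $\theta\phi^0$ is divisible by $u_n^{h_\theta+1}$. This shows that $\phi^0\in B(-\Phi)$.

By (b), the map $\phi\mapsto\phi_1$ is injective on $B$. The space $B$ does not depend on the flat blocks, so $\Phi$ has maximal rank on it by Lemma \ref{stair}$\,ii)$. By (a) and \eqref{count},
$$\dim B(-\Phi)=\max\{0,N_k-\ell(Y)\}.$$
Both assertions follow.
\end{proof}

\begin{lem}\label{roles}
Suppose that the blocks of $Y$ have length at most $m\le c_k$, and that $\ell(Y)\ge\frac n{n-1}c_k+(n+1)m$. Then the roles can be chosen so that the trace has length $c_k$ and
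$$\ell(W)\le nm,\qquad \frac{c_k}n-2m\le\rho\le\frac{c_k}{n-1}.$$
Moreover, let $r$ be the largest size. Then $W$ is independent on every space $g(u_n)P_j\subset P_d$ such that $g$ has a simple zero at $0$ and $j\ge2w(r)+2$.
\end{lem}

\begin{proof}
Make blocks flat in decreasing order of size, and stop before the first block that would make the trace longer than $c_k$. At least $n+1$ blocks remain. If the shortfall is less than $n$, fill it with pointed blocks.

Otherwise add that next block, of size $r'$, to the trace. The excess is then at most $(r'-1)(n-1)$. Each pair shortens the trace by $n-1$, and the last two blocks admit at least $r'-1$ pairs between them. So we can reach a shortfall between $0$ and $n-2$, which we fill with pointed blocks. In both cases at most $n$ blocks are paired or pointed, and the inequalities follow.

By Lemma \ref{punct}, the conditions of $W$ on $\phi_1$, and those on $\phi_2$, specialize to subschemes of at most $n$ points of $H$ of multiplicity $w(r)+1$. We may take these points affinely independent. They are then independent on $\bar P_{j-1}$, as one sees by homogenizing and making them coordinate points. Finally, on $gP_j$ the coefficient $\phi_1$ is arbitrary in $\bar P_j$, and when $\phi_1=0$ the coefficient $\phi_2$ is arbitrary in $\bar P_{j-1}$.
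\end{proof}

Conditions (a) and (b) leave room to spare. For fixed $n$ we obtain them from the next proposition, which needs no initial case. Fix $n$ and $K\ge1$. Call a block \emph{admissible} if its size is at most $Kk$ when $n\ge3$, and at most $3$ when $n=2$. Let $m$ be the corresponding bound on its length, so that $m=o(c_k)$. The size of an admissible flat block is between $1/n$ and $3/4$ of the length of its trace.

\begin{prop}\label{absorb}
Let $k$ be large in terms of $n$ and $K$, and let $i\in\{1,2\}$. Let $W$ be a general member of an irreducible family of collections. Assume the following for $k/20\le j\le k-i$:

$i)$ collections of admissible blocks in $\bar R_d$ have maximal rank on $\bar P_j$;

$ii)$ $W$ is independent on $gP_j$ for each $g(u_n)$ of degree $k-j$ with $\operatorname{ord}_0g=i$ and $g(1)\ne0$.

Let $Y$ consist of admissible blocks, and put $\ell=\ell(W\cup Y)$. Then $W\cup Y$ is independent on $u_n^iP_{k-i}$ if $\ell\le N_{k-i}-m$, and kills this space if $\ell\ge N_{k-i}+2(n+1)m$.
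\end{prop}

\begin{proof}
Put $\gamma=1/(20(n+1))$ and $j_0=\lceil k/20\rceil$. Define a nonincreasing sequence by
$$b_{j_0}=b_{j_0+1}=N_{j_0+1},\qquad b_j=\max\{m,\ b_{j-2}-\gamma c_j\}.$$
We have $b_{k-i}=m$ for large $k$, because $20^{-n}<\frac\gamma2(1-20^{-n})$. We prove by induction on $j$ that, for all $Y$ and all $g$ as in $ii)$,
\begin{equation}\label{ind}
W\cup Y\text{ is independent on }gP_j\text{ if }\ell\le N_j-b_j .
\end{equation}

First, \eqref{ind} implies that if $\ell=N_j-b_j+\eta$ with $\eta\ge0$, then
\begin{equation}\label{cor}
\dim(gP_j)(-W-Y)\le\max\{0,\ b_j+m-\eta/(n+1)\}.
\end{equation}
Indeed, take a maximal $Y'\subset Y$ with $W\cup Y'$ independent. If $Y'=Y$, the bound is clear. Otherwise the space cut out by $W\cup Y'$ has dimension $\sigma'<b_j+m$, and the other blocks have total length $\eta-b_j+\sigma'$. By Lemma \ref{stair}$\,iii)$, each of them lowers the dimension by at least $1/(n+1)$ of its length, until it reaches zero. This gives \eqref{cor}. The proposition is the case $j=k-i$ of \eqref{ind} and \eqref{cor}.

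Statement \eqref{ind} is trivial for $j\le j_0+1$. For larger $j$, put $b=b_{j-2}$. After adding blocks of size $1$, we may assume $\ell=N_j-\beta$ with $b_j\le\beta\le b+n$. Choose $t\ne0,1$ with $g(t)\ne0$.

Make a subcollection $Y_1$ flat along $\{u_n=t\}$, taking it maximal with trace of length at most $c_j$. This trace is independent by $i)$. Let $\rho\le\frac34c_j$ be the sum of the sizes in $Y_1$, put $Y_2=Y\setminus Y_1$, and let
$$h_\nu=\dim\big(g\,(u_n-t)^\nu P_{j-\nu}\big)(-W-Y_2)\qquad(\nu=1,2).$$
By Lemma \ref{stair}$\,ii)$, it is enough to show that $W\cup Y_2$ is independent for $\nu=1$ and that $h_1-h_2\ge\rho$. If $Y_2$ is empty, this follows from $ii)$, since then $h_1-h_2=c_{j-1}$.

Otherwise the trace has length more than $c_j-m$, so $\rho>(c_j-m)/n$. We have $\ell(W\cup Y_2)=N_{j-1}-\sigma$, where
$$\beta+\rho-m<\sigma\le\beta+\rho .$$
Since $\beta\ge b-\gamma c_j$, we get $\sigma\ge b\ge b_{j-1}$. So $W\cup Y_2$ is independent for $\nu=1$, and $h_1=\sigma$. Now apply \eqref{cor} in degree $j-2$, with
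$$\eta=c_{j-1}-\sigma+b\ge c_{j-1}-n-\tfrac34c_j\ge c_j/5 .$$
It gives $h_2\le\max\{0,b+m-4\gamma c_j\}\le\beta-m$. Hence $h_1-h_2\ge\rho$.
\end{proof}

\section{The Joins of the Varieties $\X_M$}

We can now state our first main result.

\begin{thm}\label{main}
There are absolute constants $d_0$ and $n_0$ such that
$$\dim J_\MM=\min\Big\{\sum_a(r_an+1),\ \binom{n+d}{n}\Big\}$$
for every shape $\MM$ of degree $d\ge5$, provided $d\ge d_0$ or $n\ge n_0$. In particular, only finitely many pairs $(n,\MM)$ of degree $d\ge5$ are defective.
\end{thm}

We treat three ranges separately. Let $m$ bound the lengths of the blocks. In proving maximal rank on $P_k$ we may discard blocks or add blocks of size $1$, so we always assume $|\ell(Y)-N_k|\le m$.

\begin{prop}\label{fixedn}
For every $n\ge1$ and $K\ge1$ there is $k_0$ such that, for $d\ge k\ge k_0$, every collection of blocks of size at most $Kk$ has maximal rank on $P_k$.
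\end{prop}

\begin{proof}
We use induction on $n$. The case $n=1$ is Lemma \ref{stair}$\,iii)$. The inductive hypothesis, with $20K$ in place of $K$, gives the independence of the trace and hypothesis $i)$ of Proposition \ref{absorb}.

Let $n\ge3$, and choose the roles by Lemma \ref{roles}. For large $k$, \eqref{count} gives
\begin{equation}\label{room}
\ell(W\cup Y_{\rm fr})\le N_{k-1}-\frac{c_k}{2n},\qquad \ell(Y_{\rm fr})\ge N_{k-2}+\frac{c_k}5 .
\end{equation}
Since $w(r)=O(\sqrt k)$, the residue satisfies hypothesis $ii)$ of Proposition \ref{absorb} with $i=1$. This gives (a). The same proposition with $i=2$ and empty $W$ gives (b). So Proposition \ref{horace} applies.

Let $n=2$, and let $Y'$ consist of the blocks of size at least $4$. By Proposition \ref{ternary}$\,ii)$ we may assume $\ell(Y')=O(k)$. Adding or discarding admissible blocks, we may then assume $|\ell(Y)-N_k|\le7$. Keep $Y'$ free, and apply Lemma \ref{roles} to the other blocks. Again \eqref{room} holds.

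Any space $g(u_2)P_j$ degenerates to $P_j$ by translation. So $Y'$ is independent on it for $j\ge k/20-2$, by Proposition \ref{ternary}$\,i)$. The residue imposes nothing on multiples of $u_2^3$. Hence $W\cup Y'$ satisfies hypothesis $ii)$ with $i=1$, and $Y'$ satisfies it with $i=2$. We conclude as before.
\end{proof}

\begin{prop}\label{largend}
There is $d_1$ such that, for $d\ge d_1$ and $n\ge12$, if all collections of blocks have maximal rank on $\bar P_d$, then all collections of blocks have maximal rank on $P_d$.
\end{prop}

\begin{proof}
Take $k=d$ and $m=dn+1$. All estimates are for $d\to\infty$, uniformly in $n\ge12$. We have $N_{d-2}\ge\binom{n+d-2}{12}$ and $N_{d-1}/d=c_d/n$. So for $\omega\le(n+d)^4$ and $N\in\{N_{d-1},N_{d-2}\}$,
\begin{equation}\label{small}
\omega^2d^3=o(N),\qquad \omega+(N\omega)^{2/3}=o(c_d/n).
\end{equation}
Choose the roles by Lemma \ref{roles}. Since $c_{d-1}=dc_d/(n+d-1)\ge2c_d/(n-1)$, we get
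$$\ell(W\cup Y_{\rm fr})\le N_{d-1}-\frac{c_d}{2n},\qquad\ell(Y_{\rm fr})\ge N_{d-2}+\frac{c_d}{2n}.$$

Specialize the free blocks to general translates of the schemes $E_r$. These are supported off $H$, so they impose the same conditions on $u_n^i\phi$ as on $\phi$. Each of them is independent on $P_{d-2}$, because $w(r)+1\le d-2$. The residue is independent on $u_nP_{d-1}$, and we regard it as a single subspace of $R_{d-1}$. Now Lemma \ref{mix} applies with $\omega\le(d+n)m$, and gives (a) and (b). So Proposition \ref{horace} applies.
\end{proof}

In fixed degree we have no initial value of $n$. Instead, we make the blocks shrink as the dimension drops.

\begin{prop}\label{fixedd}
Fix $d\ge5$. For all large $n$, every collection of blocks has maximal rank on $P_d$.
\end{prop}

\begin{proof}
All estimates are for $n\to\infty$. The sum of the sizes is $S=(1+o(1))n^{d-1}/d!$. Set aside a reserve of $\lceil2N_{d-2}/n\rceil+n$ blocks. If all other blocks were flat, the trace would have length $c_d+\Delta$, where
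$$\Delta=N_{d-1}-S+O(n^{d-2})=\Big(1-\frac1d+o(1)\Big)\frac{n^{d-1}}{(d-1)!}.$$

\emph{Case 1: at least $\lceil\Delta/(n-1)\rceil$ blocks outside the reserve have size at least $2$.} Give one pair each to that many of them.

\emph{Case 2: there are fewer.} Give one pair to each of them. Then make just enough blocks of size $1$ free to bring the length of the trace to at most $c_d$. This is possible, since only $O(n^{d-2})$ are needed and there are at least $S/d$ blocks.

In both cases the shortfall is less than $n$. Fill it with pointed blocks from the reserve, and make the rest of the reserve free. Then $\rho=S-O(n^{d-2})$.

Specialize the free blocks to schemes $E_r$. They contain at least $2N_{d-2}/n$ general double points, so (b) holds by Lemma \ref{mix}.

For (a), regard these schemes as conditions on $\phi/u_n$, and specialize them to general $GL(\bar R_1)$-translates of $E_r$. Each then imposes $D^0$ on $\phi_1$ and $D^1$ on $\phi_2$. By \eqref{count}, the number of conditions of $W\cup Y_{\rm fr}$ on $\phi_1$ is at most $(1-1/d+o(1))c_{d-1}$. Each paired block and each free block of size $1$ imposes one condition on $\phi_2$. So the number of conditions on $\phi_2$ is at most
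$$\Delta/(n-1)+O(n^{d-3})=(1/d+o(1))\,c_{d-2}.$$
Since $w(r)\le3\le d-2$, each scheme involved is independent on its own. For $n\ge d$, all these spaces of conditions are general translates of a bounded number of spaces of dimension $O(n)$. As $n^2=o(c_{d-2})$, Lemma \ref{mix} applies to $\bar P_{d-1}$ and $\bar P_{d-2}$, and gives (a).

By Proposition \ref{horace}, it is enough to prove maximal rank for the blocks of the trace. This is the same problem in dimension $n-1$. Repeat the step down to dimension $\lceil n/2\rceil$. We claim that all blocks then have size $1$. The theorem of Alexander and Hirschowitz \cite{AH95}, that general double points have maximal rank in degree $d\ge5$, then ends the proof.

Suppose the claim is false. Case 2 lowers the largest size, so it has occurred fewer than $d$ times. Case 1 lowers $\sum(r_a-1)$ by at least $\Delta/(n-1)$. The total decrease is therefore at least
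$$\Big(1-\frac1d+o(1)\Big)\frac{1-2^{1-d}}{d-1}\cdot\frac{n^{d-1}}{(d-1)!}.$$
At the start, $\sum(r_a-1)\le(1-1/d)S$. Since $(1-2^{1-d})/(d-1)>1/d$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{fixedn}, with $k=d$ and $K=1$, covers $n\le11$ in large degree. Proposition \ref{largend} extends this to all $n$, which gives $d_0$. Proposition \ref{fixedd} for $5\le d<d_0$ gives $n_0$. For each remaining pair $(n,d)$, every shape with at least $N_d$ summands has $J_\MM=R_d$. So only finitely many shapes are left.
\end{proof}

\section{Uniqueness}

\begin{thm}\label{unique}
There is an absolute constant $d_2$ with the following property. Let $d\ge d_2$ and $n\ge4$, and let $\MM$ be any shape of degree $d$ with $\ell(\MM)<N_d$. Then the general element of $J_\MM$ has exactly one $\MM$-decomposition.
\end{thm}

As in \cite{CC} and \cite{COV}, we study the second order contact of a tangent hyperplane. For $\phi\in T_F^\perp$, let $Q_{F,\phi}$ be the quadratic form on $T_F$ given by $\dot F\mapsto\langle\phi,\ddot F\rangle$, for arcs in the cone over $\X_M$. If $L_i$ moves in the direction $L_i'$, then $\dot F=F\xi$ with $\xi=\sum d_iL_i'/L_i$, and
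\begin{equation}\label{hess}
Q_{F,\phi}(F\xi)=\Big\langle\phi,\ F\Big(\xi^2-\sum d_i\,L_i'^2/L_i^2\Big)\Big\rangle .
\end{equation}
Put $\Lambda_F=\langle F,L_1^d\rangle$ if $F=L_1^{d-1}L_2$, and $\Lambda_F=\langle F\rangle$ otherwise. The kernel of $Q_{F,\phi}$ contains $\Lambda_F$. We call $\phi$ \emph{good} at $F$ if the kernel equals $\Lambda_F$.

Good functionals exist. For $M\ne Z_1^{d-1}Z_2$, this is Oeding's theorem \cite{Oe} that the dual variety of $\X_M$ is a hypersurface when $n\ge2$. For $F=L_1^{d-1}L_2$ we have
\begin{equation}\label{tang}
Q_{F,\phi}=(d-1)\big\langle\phi,\ (d-2)L_1^{d-3}L_2L_1'^2+2L_1^{d-2}L_1'L_2'\big\rangle .
\end{equation}
So $\phi$ is good if $\langle\phi,L_1^{d-3}L_2^3\rangle\ne0$ and the form $\langle\phi,L_1^{d-2}L_1'L_2'\rangle$ is nondegenerate on $R_1/\langle L_1,L_2\rangle$.

Call $V\subset P_d$ \emph{good} for $M$ if, for some $F$, the block $T_F$ is independent on $V$ and $V(-T_F)$ has a member good at $F$. This property is open and $GL(R_1)$-invariant, and it passes to larger spaces.

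\begin{lem}\label{good}
If $n\ge4$ and $42\sqrt d\le j\le d$, then $P_j$ is good for every $M$.
\end{lem}

\begin{proof}
As in Lemma \ref{stair}, $\psi=\langle\phi,F\,\cdot\,\rangle$ is an arbitrary functional on $A=\C[x_1,\dots,x_n]/\mm^{j+1}$. Rational functions with a fixed invertible denominator, and numerators of degree at most $j$, inject into $A$. If $r\le8$, apply this to the denominator $\prod L_i^2$. It shows that any good functional can be replaced by one in $P_j$.

Let $r\ge9$, and put $w=\lfloor4\sqrt r\rfloor$. Choose a basis $y_1,y_2,y_3,z_1,\dots,z_{n-2}$ of $R_1$ with the $y_h$ invertible in $A$. Divide the factors into three groups whose cardinalities $\nu_h\ge3$ differ by at most one. In group $h$ take $L_i=y_h+\tau(q_{i1}z_1+q_{i2}z_2)$, with general $q_i$.

As $\tau\to0$, the span of the functions $z_l/L_i$ and $y_{h'}/L_i$ ($h'\ne h$) from group $h$ tends to its space of lowest forms in $z$. As in Lemma \ref{punct}, this space has a basis of elements
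$$a(z)/y_h^{\deg a},\qquad y_{h'}\,b(z)/y_h^{\deg b+1},$$
with $a,b$ homogeneous of degree at most $w$. The sum of the three limit spaces is $C_0\oplus C_1\oplus C_2\oplus C_3$, where
$$C_0=\langle y_{h'}/y_h\rangle,\qquad C_1=\langle y_{h'}z_l/y_h^2: l\le2\rangle,\qquad C_2=\langle z_l/y_h\rangle,$$
and $C_3$ is the part of degree at least $2$ in $z$.

We may prescribe $\psi$ on all Laurent monomials of degree $0$ whose denominator divides $(y_1y_2y_3)^{3w+2}$. We require $\psi$ to vanish on those with at most one $y_h$ in the denominator.

Normalize bases of the three spaces so that they converge; this divides each element by at most $\tau^w$. Then $\psi$ is $O(\tau^{2w+1})$ on these bases. So a correction of that order makes $\psi$ vanish on $T_F/F$. In the normalized bases, the entries of \eqref{hess} within one group are then $O(\tau)$. Hence \eqref{hess} tends to the form $\psi(\xi^2)$ on $\oplus C_i$, and it suffices to make this form nondegenerate.

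Given one form, it suffices to find another that is nondegenerate on its kernel. With $\{h,h',h''\}=\{1,2,3\}$, take for $\psi$ successively the sums of the coefficients of the monomials
$$\frac{y_{h''}^2}{y_hy_{h'}},\qquad\frac{y_{h''}^2z_l^2}{y_h^2y_{h'}^2}\ \ (l\le2),\qquad\frac{z_l^2}{y_hy_{h'}} .$$
The first gives hyperbolic planes on $C_0$, and the second gives hyperbolic planes on $C_1$. The third gives copies of the nondegenerate form $t_1t_2+t_1t_3+t_2t_3$ on $C_2$. The successive kernels are $C_1\oplus C_2\oplus C_3$, then $C_2\oplus C_3$, then $C_3$.

In a product of elements of $C_3$ from groups $h\ne h'$, every monomial has exactly $y_h$ and $y_{h'}$ in its denominator. So the forms $\xi_h(p)\xi_{h'}(p)$, for a point $p$, are available on $C_3$. For general $p$, such a form lowers the dimension of the kernel by one in each of the two groups. The three dimensions start at $\nu_hn-n-4$. They satisfy the triangle inequalities, because $n\ge4$. Always lowering the two largest, we reach $(0,0,0)$ or $(1,1,1)$. In the latter case a sum of three such forms is nondegenerate.
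\end{proof}

\begin{lem}\label{dense}
Let $V\subset\bar P_{d-1}$ with $\dim V>d$. Let $\Phi$ be a collection of general spaces $\Phi_{\bar F}$, of total length less than $\dim V$. As $\Phi$ varies, the spaces $V(-\Phi)$ cover a dense subset of $V$.
\end{lem}

\begin{proof}
The rational map given by $V$ has image of dimension at least $2$. Otherwise $V$ would restrict injectively to a general line, giving $\dim V\le d$. So the value and two first derivatives at some point are independent on $V$. By Lemma \ref{stair}$\,ii)$, they stay independent as members of $\Phi$ are imposed, as long as the dimension is at least $3$. Imposing a member of length $1$ clearly covers a dense subset of any space of dimension at least $2$. It therefore suffices to treat one space $\Phi_{\bar F}$, of length $r<\dim V$, assuming only that the image has dimension at least $2$.

Let $q(t)$ be a smooth arc with $q(0)=0$, and let $\bar L_i=1+q(t_i)\cdot x$ with $t_i\to0$. Then $\Phi_{\bar F}$ tends to the span $\Psi$ of the first $r$ Taylor coefficients of $1/(1+q(t)\cdot x)$. Consider the family of all translates of such spaces.

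It suffices to find a member $\Psi$ independent on $V$, and $\phi\in V(-\Psi)$, such that the $r$ equations $\phi\perp\Psi$ have independent differentials in the parameters of the family. Indeed, the incidence variety then maps submersively to $V$ at that point. This requirement is open and invariant. Scaling at a general point and passing to a Borel-fixed limit, we may assume $V=V_D$ for a staircase $D$ containing $u_1$ and $u_2$.

The equations now read $\tilde\phi(q(t))=O(t^r)$, where $\tilde\phi$ is obtained from $\phi$ by rescaling its homogeneous components. By Bertini's theorem a general $\tilde\phi\in V_D$ is irreducible. It has maximal degree, so only its scalar multiples in $V_D$ vanish on its zero set. Choose an irreducible curve in this zero set with the same property, meeting the smooth locus. Since $V_D$ is invariant under translations, we may move a general point of the curve to the origin.

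By the Wronskian criterion, the resulting $\Psi$ is independent on $V_D$. Also $\nabla\phi(0)\ne0$. So varying the support, and the Taylor coefficients of $q$, gives independent differentials.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
\emph{Step 1: a general $\phi\in P_d(-Y)$ is good at every $F_a$.} It suffices to treat one index $a$. Adding blocks of size $1$, we may assume $N_d-n-1\le\ell(Y)<N_d$. Choose the roles by Lemma \ref{roles}, keeping the $a$-th block free. The hypotheses of Proposition \ref{horace} hold as in Section 5. Let $B^+$ be defined like $B$, but without the $a$-th block. We show that $B^+$ is good for $M_a$.

Suppose $n\le11$. Put $j=\lceil42\sqrt d\rceil$, and add to $W$ a point of multiplicity $j+1$ on $\{u_n=1\}$. Its length is $o(c_d)$. Hypothesis $ii)$ of Proposition \ref{absorb} still holds, because the residue imposes nothing on multiples of $u_n^3$. By \eqref{room}, this multiple point is independent on $B^+$. So $B^+$ degenerates to a space containing $P_j$, and Lemma \ref{good} applies.

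Suppose $n\ge12$. The space $u_n^3P_{d-3}$ degenerates to $P_{d-3}$, so it is good, say at $F$. Let $O_F$ be the second osculating space to the cone at $F$, which has dimension at most $(dn+1)^2$. In the proof of Proposition \ref{largend}, replace $W$ and the $a$-th block by the span of $W$ and $O_F$ in $(u_nP_{d-1})^*$. Then \eqref{small} still holds, so the other free blocks are independent of this span. Hence every element of $u_n^3P_{d-3}$ agrees on $O_F$ with some element of $B^+$. Again $B^+$ is good.

Thus the general member of $B$ is good at $F_a$. The space $B$ embeds in $\bar P_{d-1}$, and $\dim B>\rho>d$. By Lemma \ref{dense}, $B(-\Phi)$ has a good member. By Proposition \ref{horace}, so has $P_d(-Y)$.

\emph{Step 2: the summands can be read off from $J_\MM$.} Let $f\in J_\MM$ be general, let $T$ be the tangent space at $f$, and fix a general $\phi\in T^\perp$. Since $\dim J_\MM=\ell(\MM)$, the form $f$ has finitely many decompositions, and each of them is general.

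Let $f=\sum F_a$ be one of them. Then $T=\oplus T_{F_a}$, and the second fundamental form of $J_\MM$ in the direction $\phi$ is $Q_f=\oplus\,Q_{F_a,\phi}$. By Step 1 its kernel is $\Pi=\oplus\Lambda_{F_a}$. At points $f'\in\Pi$ near $f$, the tangent space is still $T$ and the kernel of $Q_{f'}$ is still $\Pi$. So we obtain a linear map
$$\Theta:\Pi\to\operatorname{End}(T/\Pi),\qquad\Theta(v)=-Q_f^{-1}\,\frac{d}{dt}\Big|_{t=0}Q_{f+tv},$$
which depends only on $J_\MM$, $f$ and $\phi$.

Since $Q_{tF,\phi}=t^{-1}Q_{F,\phi}$, the operator $\Theta(F_a)$ is the projection onto the summand $T_{F_a}/\Lambda_{F_a}$.

Suppose $F_a=L_1^{d-1}L_2$. Replacing $L_2$ by $L_2+tL_1$, while keeping the tangent vector fixed, replaces $L_2'$ by $L_2'-(d-1)tL_1'$. By \eqref{tang}, $\Theta(L_1^d)$ is then the map $(L_1',L_2')\mapsto(0,dL_1')$ on the $a$-th summand, and is zero on the others. This operator is nonzero and has square zero.

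Therefore $\Theta$ is injective, and its image is a commutative algebra whose primitive idempotents are exactly the $\Theta(F_a)$. So $f$ determines the summands $F_a$.
\end{proof}

These results fall short of a complete classification. We have not computed $d_0$, $n_0$ or $d_2$, and the values given by the proofs are large. We do not know whether the finite set in Theorem \ref{main} is empty. Neither theorem covers degrees $3$ and $4$, and Theorem \ref{unique} leaves out $n\le3$ and the case $\ell(\MM)=N_d$.

\end{document}
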